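\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\SL}{{\rm SL}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\mat}[4]{\left[\begin{matrix} #1 & #2 \\ #3 & #4 \end{matrix}\right]}
\newcommand{\smat}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}

\begin{document}

\title[Characterizing eta-quotients]{On the characterization of eta-quotients by their zeros and coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouse and Webb proved that a modular form for $\Gamma_{0}(N)$ with integer
Fourier coefficients and no zeros on the upper half plane is an integer multiple
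of an eta-quotient. We give a short, elementary proof. In place of the Galois
action on the cusps we use the congruence $T_{p}g \equiv g \pmod{p}$ for a
logarithmic derivative $g$, and in place of the construction of eta-quotients
with prescribed zeros we count equations and unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Dedekind's eta-function is given on the upper half plane $\H$ by
\[
  \eta(z) = q^{1/24} \prod_{n=1}^{\infty} (1-q^{n}), \quad q = e^{2\pi i z},
\]
and the products
\[
  \prod_{\delta | N} \eta(\delta z)^{r_{\delta}}, \quad r_{\delta} \in \Z,
\]
are called \emph{eta-quotients} of level $N$. The most familiar one is the
discriminant $\Delta(z) = \eta(z)^{24}$. Newman \cite{Newman} found conditions on
the exponents under which an eta-quotient is modular for $\Gamma_{0}(N)$, and
Ligozat \cite{Ligozat} computed its orders at the cusps.

The product shows that an eta-quotient has integer Fourier coefficients and no
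zeros on $\H$. Rouse and Webb \cite{RW} showed that, up to an integer factor, these
two properties single out the eta-quotients among modular forms for
$\Gamma_{0}(N)$. The aim of this note is to prove their theorem using only Fermat's
little theorem, linear algebra, and three textbook facts about modular forms.

\section{Modular forms without zeros on $\H$}

Write $M_{k}(\Gamma_{0}(N))$ and $M_{k}^{!}(\Gamma_{0}(N))$ for the spaces of
holomorphic and weakly holomorphic modular forms of even weight $k$. (In odd weight
both are zero.) For square-free levels, Kohnen obtained the following criterion.

\begin{thmnonum}[Theorem 2 in \cite{Kohnen}]
Let $N$ be square-free. A non-zero form
$C q^{h} \prod_{n \geq 1} (1-q^{n})^{e(n)} \in M_{k}^{!}(\Gamma_{0}(N))$ is
non-vanishing on $\H$ exactly when $e(n)$ is a function of $\gcd(n,N)$.
\end{thmnonum}

For general $N$ an arithmetic hypothesis is needed. The statement we prove is
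Theorem~7 of \cite{RW}, together with its extension to weakly holomorphic forms
(Corollary~8 there).

\begin{thm}[Rouse and Webb]
\label{main}
Let $N \geq 1$. If $f \in M_{k}^{!}(\Gamma_{0}(N))$ has integer Fourier
coefficients at infinity and no zeros on $\H$, then
\[
  f(z) = C \prod_{\delta | N} \eta(\delta z)^{r_{\delta}}
\]
for some integers $C$ and $r_{\delta}$.
\end{thm}

The proof in \cite{RW} has three stages. First, the order of $f$ at a cusp is shown
to depend only on the denominator of the cusp. This uses the model of $X_{0}(N)$
over $\Q$, its function field $\Q(j(z),j(Nz))$, and the Galois action on its cusps
as described by Stevens \cite{Stevens}. Second, a power of $f$ is identified with a
multiple of an eta-quotient. This uses Ligozat's formula and an inductive
construction, for each $d | N$, of an eta-quotient vanishing only at the cusps of
denominator $d$. Third, a root is extracted.

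We keep this outline and shorten the third stage, but need none of the tools just
listed. The second stage becomes the remark that a homogeneous linear system with
more unknowns than equations has a non-zero solution. The first becomes the
following statement about weight $2$ forms, which we apply to a logarithmic
derivative.

\begin{thm}
\label{constantterms}
Let $R = \Z[1/a]$ for a positive integer $a$, and let
$g = \sum_{n \geq 0} b(n) q^{n} \in M_{2}(\Gamma_{0}(N))$ have coefficients in $R$.
Suppose that
\begin{equation}
\label{gauss}
  b(pn) \equiv b(n) \pmod{pR} \quad \text{for all $n \geq 0$ and all primes $p$.}
\end{equation}
Then for every $c \geq 1$, the constant terms of $g$ at the cusps $1/c$ and
$1/\gcd(c,N)$ are equal.
\end{thm}

The idea is that \eqref{gauss} gives $T_{p} g \equiv g \pmod{p}$, so that the constant
terms at $1/c$ and $1/(pc)$ are congruent modulo $p$. There are only finitely many
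constant terms, so for large $p$ these two are equal.

Several ingredients have earlier sources. Turning a congruence into an equality for
large primes, and then representing a residue class by an integer with only large
prime factors, is the method of Landau's proof that cyclotomic polynomials are
irreducible \cite{Landau}. Lemma~\ref{gausslem} below is the classical Gauss
congruence, and Lemma~\ref{heckelem} is a form of the well-known action of $T_{p}$
on cusps. Kohnen and Mason \cite{KM} used logarithmic derivatives and integrality
to study generalized modular forms, and Gazda \cite{Gazda} treated prime square
levels by computing the constant terms of an explicit Eisenstein basis. A
multiplicative analogue of $T_{p}g \equiv g \pmod p$ appears in work of Kim and Shin
\cite{KS}, whose characterization of eta-quotients takes Theorem~\ref{main} as an
input. Finally, the use of Gauss's lemma to extract roots of modular units is due
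to Kubert and Lang (see \cite{KL} and \cite{Streng}).

\section{Background}

For $\alpha = \smat{*}{*}{c}{d}$ of positive determinant and $f$ of weight $k$, put
\[
  (f | \alpha)(z) = (\det \alpha)^{k/2} (cz+d)^{-k} f(\alpha z).
\]
If $f \in M_{k}^{!}(\Gamma_{0}(N))$ and $\gamma \in \SL_{2}(\Z)$, then $f | \gamma$ is a
Laurent series in $q^{1/N}$. We write $\theta = q \frac{d}{dq} = \frac{1}{2\pi i}\frac{d}{dz}$.
These are the three facts that we quote (see Chapters 1, 3 and 5 of \cite{DS}).
\begin{enumerate}
\item[(i)] $M_{0}(\Gamma_{0}(N)) = \C$, and $M_{2}(\Gamma_{0}(N))$ is finite dimensional.
\item[(ii)] If $\delta | N$, then $\Delta(\delta z) \in M_{12}(\Gamma_{0}(N))$.
\item[(iii)] If $p \nmid N$ is prime and $g = \sum b(n) q^{n} \in M_{2}(\Gamma_{0}(N))$, then
\[
  T_{p} g = \sum_{j \bmod p} g \Big| \mat{1}{j}{0}{p} + g \Big| \mat{p}{0}{0}{1}
  = \sum_{n \geq 0} \bigl(b(pn) + p\, b(n/p)\bigr) q^{n}
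\]
lies in $M_{2}(\Gamma_{0}(N))$. Here $b(n/p) = 0$ if $p \nmid n$.
\end{enumerate}

We will twice use an elementary observation:
\begin{equation}
\label{coprime}
  \text{if $\gcd(x,y) = 1$ and $P \geq 1$, then $\gcd(x+ty,P) = 1$ for some $t \geq 1$.}
\end{equation}
One may take $t$ to be the product of the primes that divide $P$ but not $x$.

For $c \geq 1$, the matrix $\gamma_{c} = \smat{1}{0}{c}{1}$ sends $\infty$ to $1/c$.
For non-zero $f \in M_{k}^{!}(\Gamma_{0}(N))$, let $\ord_{1/c}(f) \in \Q$ be the least
exponent of $q$ in $f | \gamma_{c}$. For $g \in M_{2}(\Gamma_{0}(N))$, let
\[
  A_{c}(g) = \lim_{{\rm Im}\, z \to \infty} (g | \gamma_{c})(z)
\]
be the constant term of $g$ at $1/c$. Both quantities depend only on $c$ modulo $N$,
since $\gamma_{c+N} = \gamma_{N} \gamma_{c}$ and $\gamma_{N} \in \Gamma_{0}(N)$.

Every cusp is equivalent to some $1/c$. Indeed, let $\gamma \in \SL_{2}(\Z)$ have
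bottom row $(y,x)$. By \eqref{coprime} we can choose $t$ and then $c$ with
$c(x+ty) \equiv y \pmod{N}$, and this congruence says that
$\gamma \smat{1}{t}{0}{1} \gamma_{c}^{-1} \in \Gamma_{0}(N)$. So $f$ is holomorphic at
all cusps if $\ord_{1/c}(f) \geq 0$ for all $c$.

\section{Proofs}

We begin with the effect of $T_{p}$ on constant terms.

\begin{lem}
\label{heckelem}
If $g \in M_{2}(\Gamma_{0}(N))$ and $p$ is a prime with $p \nmid N$ and $p | c$, then
\[
  A_{c}(T_{p} g) = A_{pc}(g) + p A_{c/p}(g).
\]
\end{lem}

\begin{proof}
In (iii), let $j$ run through $0, N, \ldots, (p-1)N$. We have
\[
  \mat{1}{j}{0}{p} \gamma_{c} = \mat{1+jc}{-j^{2}c/p}{pc}{1-jc} \mat{1}{j}{0}{p},
  \qquad
  \mat{p}{0}{0}{1} \gamma_{c} = \gamma_{c/p} \mat{p}{0}{0}{1}.
\]
The matrix with lower left entry $pc$ is in $\SL_{2}(\Z)$ and is congruent to
$\gamma_{pc}$ modulo $N$, so it lies in $\Gamma_{0}(N) \gamma_{pc}$. Therefore
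\[
  \bigl((T_{p} g) | \gamma_{c}\bigr)(z)
  = \frac{1}{p} \sum_{j} (g | \gamma_{pc})\left(\frac{z+j}{p}\right)
  + p\, (g | \gamma_{c/p})(pz).
\]
Now let ${\rm Im}\, z \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constantterms}]
Let $M$ be the $R$-module of forms in $M_{2}(\Gamma_{0}(N))$ with coefficients in $R$.
By (i), there is a $B$ such that a form is determined by its first $B$ coefficients.
So $M$ embeds in $R^{B}$, and it is finitely generated because $R$ is a principal
ideal domain. The $R$-module
\[
  L = A_{1}(M) + \cdots + A_{N}(M) \subseteq \C
\]
is then finitely generated and torsion-free, hence free. In particular, a non-zero
element of $L$ lies in $pL$ for only finitely many primes $p$. Since the differences
$A_{c'}(g) - A_{c}(g)$ form a finite subset of $L$, there is a positive multiple $P$
of $N$ such that no non-zero difference lies in $pL$ for any prime $p \nmid P$.

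Let $p \nmid P$ be prime. We claim that $A_{pc}(g) = A_{c}(g)$ for all $c$. Only the
class of $c$ modulo $N$ matters, so we may assume that $p | c$. By \eqref{gauss} and
(iii), $T_{p} g - g \in pM$. Lemma~\ref{heckelem} now gives
\[
  A_{pc}(g) - A_{c}(g) = A_{c}(T_{p} g - g) - p A_{c/p}(g) \in pL,
\]
and the claim follows from the choice of $P$.

Finally, let $d = \gcd(c,N)$. By \eqref{coprime}, some positive integer
$u = c/d + tN/d$ is coprime to $P$. Then $c \equiv du \pmod{N}$, and applying the
claim to each prime factor of $u$ in turn gives $A_{c}(g) = A_{du}(g) = A_{d}(g)$.
\end{proof}

The next lemma supplies the hypothesis \eqref{gauss}.

\begin{lem}
\label{gausslem}
Let $R = \Z[1/a]$, and suppose that the leading coefficient of $F \in R((q))$ is a
unit of $R$. Then the coefficients $b(n)$ of $\theta F / F$ lie in $R$ and satisfy
\eqref{gauss}.
\end{lem}

\begin{proof}
Matching one coefficient at a time, we can write
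$F = u q^{h} \prod_{d \geq 1} (1 - t_{d} q^{d})$ with $u \in R^{\times}$ and
$t_{d} \in R$. Then $b(0) = h$, and for $n \geq 1$,
\[
  b(n) = - \sum_{d | n} d\, t_{d}^{\,n/d}.
\]
A divisor of $pn$ that does not divide $n$ is a multiple of $p$, and
$t^{p} \equiv t \pmod{pR}$ for all $t \in R$. Hence $b(pn) \equiv b(n) \pmod{pR}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After dividing $f$ by an integer, we may assume that its coefficients have greatest
common divisor $1$ and that its leading coefficient $a$ is positive. For integers $m$
and $s_{\delta}$ ($\delta | N$), consider
\[
  F(z) = f(z)^{m} \prod_{\delta | N} \Delta(\delta z)^{-s_{\delta}}.
\]
By (ii), this is a weakly holomorphic form with no zeros on $\H$. We require that $F$
have weight zero and that $\ord_{1/d}(F) = 0$ for each divisor $d < N$ of $N$. These
are homogeneous linear equations in $m$ and the $s_{\delta}$ with rational
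coefficients, and there is one more unknown than there are equations. Choose a
non-zero integer solution. Changing its sign if necessary, we may assume that
$\ord_{1/N}(F) \geq 0$.

Let $g = \theta F / F$, which is holomorphic on $\H$. For $\gamma \in \SL_{2}(\Z)$, the
chain rule gives $g | \gamma = \theta(F | \gamma)/(F | \gamma)$, where $g$ is given
weight $2$. The right hand side is a power series in $q^{1/N}$ whose constant term is
the least exponent in $F | \gamma$. Thus $g \in M_{2}(\Gamma_{0}(N))$ and
$A_{c}(g) = \ord_{1/c}(F)$. The coefficients of $F$ lie in $\Z[1/a]$ and the leading
one is $a^{m}$, so Lemma~\ref{gausslem} and Theorem~\ref{constantterms} show that
\[
  \ord_{1/c}(F) = \ord_{1/\gcd(c,N)}(F) \geq 0 \quad \text{for all } c.
\]
Hence $F \in M_{0}(\Gamma_{0}(N))$ is constant, and
\begin{equation}
\label{power}
  f(z)^{m} = a^{m} \prod_{\delta | N} \Delta(\delta z)^{s_{\delta}}.
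\end{equation}

It remains to take an $m$th root. If rational numbers $\rho_{\delta}$ are not all zero
and $d$ is the least index with $\rho_{d} \neq 0$, then the binomial series gives
\begin{equation}
\label{firstterm}
  \prod_{\delta | N} \prod_{n \geq 1} (1-q^{\delta n})^{\rho_{\delta}}
  = 1 - \rho_{d} q^{d} + O(q^{d+1}).
\end{equation}
So $m = 0$ in \eqref{power} would force every $s_{\delta}$ to vanish, which we have
excluded. Inverting \eqref{power} if necessary, we may assume that $m > 0$. If a
prime $p$ divided $a$, then $f^{m}$, and therefore $f$, would reduce to zero in the
field $\F_{p}((q))$. The coefficients of $f$ have no common factor, so $a = 1$.

Set $r_{\delta} = 24 s_{\delta}/m$ and $h = \frac{1}{24} \sum_{\delta | N} \delta r_{\delta}$.
A power series with constant term $1$ has a unique $m$th root with constant term $1$,
so \eqref{power} yields
\[
  \prod_{\delta | N} \prod_{n \geq 1} (1-q^{\delta n})^{r_{\delta}} = q^{-h} f \in 1 + q\Z[[q]].
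\]
The factors with $r_{\delta} \in \Z$ are units in $\Z[[q]]$, so the product of the
other factors also lies in $\Z[[q]]$. By \eqref{firstterm}, there can be no other
factors. Thus every $r_{\delta}$ is an integer, and
$f(z) = \prod_{\delta | N} \eta(\delta z)^{r_{\delta}}$.
\end{proof}

\end{document}
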